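\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dist}{{\rm dist}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Diffusion approximation for impact oscillators:\\
the exact logarithmic rate and an efficient control variate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an oscillator that bounces on rigid obstacles with a restitution coefficient larger than $\exp(-\pi/\sqrt3)$ and is driven by an Ornstein-Uhlenbeck force with correlation time $\eps^2$. We prove that it converges to the oscillator driven by white noise. When the two systems share the same Brownian motion, the mean square error is $|\log\eps|^{-\gamma+o(1)}$ with an explicit exponent $\gamma$, so that the usual control variate reduces the variance by a logarithmic factor only. No numerical scheme does better: the smallest mean square error with which the limit system can be computed from $n$ adaptively chosen values of the Brownian motion is $(\log n)^{-\gamma+o(1)}$. We then construct an explicit weighted control variate whose variance is at most $\eps^{\kappa-o(1)}$, with an explicit exponent $\kappa$. For elastic impacts, $\gamma=1$ and $\kappa=2$.
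\end{abstract}

\section{Introduction}

A structure that hits a stop under a random load is commonly modeled by an oscillator whose velocity is reversed, and multiplied by a restitution coefficient $\ee$, at each collision. Real loads have a positive correlation time $\eps^2$. Replacing them by white noise gives access to Kolmogorov equations \cite{MSW}, at the price of a bias. Garnier and Mertz \cite{GM} proposed to remove this bias by using the white noise system as a control variate, the two systems being driven by the same Brownian motion. They proved that the resulting variance is $O(\eps^2)$ for smooth systems, and $O(\eps^2)$ or $O(\eps)$ for two classes of differential inclusions. Impacts lie outside their theory. They treated them formally, pointed out the practical importance of inelastic collisions, and observed in simulations a variance of order $\eps$. General strong diffusion approximation theorems, such as those of \cite{FK}, need smooth coefficients and do not apply either.

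Much is known about the law of the white noise system. McKean \cite{McK} computed the distribution of the successive collision speeds. Cornell, Swift and Bray \cite{CSB} discovered that collisions accumulate in finite time when $\ee$ is smaller than
$$
\ee_c\triangleq \exp(-\pi/\sqrt3)\simeq 0.163 .
$$
Bertoin \cite{Ber} and Jacob \cite{J1,J2} developed the corresponding theory of weak solutions. The elastic case is the confined Langevin dynamics, for which well-posedness \cite{BJ} and weakly convergent integrators \cite{LST} are available. We are not aware of any earlier proof of a strong convergence rate for these models.

In this paper we solve the impact problem of \cite{GM} for all $\ee>\ee_c$. The answer differs from what the simulations suggest: the variance does tend to zero, but only as a power of $|\log\eps|$, and we find this power. The mechanism is the following. Two trajectories at distance $\delta$ reach the obstacle at times that differ by about $\delta$. In between they move in opposite directions while receiving the same Brownian increment, whose size is $\sqrt\delta$. Each collision therefore replaces the error by its square root, and $\log_2|\log\eps|$ collisions erase the initial accuracy. The probability of so many collisions is a power of $|\log\eps|$.

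The same obstruction affects every numerical scheme that samples the Brownian path. Equations that cannot be approximated at a polynomial rate were constructed in \cite{HHJ,JMY}, and adaptive schemes were considered in \cite{Y}. Those equations were designed for that purpose. Here the phenomenon occurs in a standard mechanical model, and the upper and lower bounds have the same exponent. As in many works surveyed in \cite{MY}, our lower bound compares the solutions driven by two Brownian paths that the scheme cannot distinguish.

The logarithm is a defect of the coupling, and it can be removed. We add a small drift to the Brownian motion of the limit system, so that it follows the colored system through the collisions, and we compensate with a Girsanov weight. Weighted couplings have been used in multilevel simulation \cite{FG}, and polynomial steering controls are familiar for kinetic equations \cite{GW}. What is specific here is the choice of the path to be followed, which makes the two collision times differ by $O(\eps^2)$ whatever the collision speed.

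Section \ref{sec:main} presents the model and the three theorems. Section \ref{sec:impacts} gives two lemmas on collisions. Section \ref{sec:sync} deals with systems driven by a common Brownian motion, and Section \ref{sec:weight} with the weighted control variate. Section \ref{sec:conclu} discusses multilevel methods and the limits of our results. The longer proofs are in the appendices.

\section{Main results}
\label{sec:main}

The position takes values in $D=[0,P]$ (two obstacles) or in $D=[0,\infty)$ (one obstacle, $P=\infty$). For $z=(x,v)$ we write $|z|=|x|+|v|$. We fix a function $h:\RR^2\to\RR$ with Lipschitz constant $L$, a horizon $T>0$, an initial state $z_0=(x_0,v_0)$ with $x_0$ in the interior of $D$, and
$$
\ee\in(\ee_c,1].
$$
Given a continuous forcing $w$ with $w_0=0$, the impact problem is
\begin{equation}
\label{eq:impact}
\dd x=v\,\dd t,\quad \dd v=-h(x,v)\dd t+\dd w\quad\mbox{between impacts},\qquad v_t=-\ee\, v_{t-}\quad\mbox{if }x_t\in\partial D .
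\end{equation}
We call \emph{corners} the states $(p,0)$, $p\in\partial D$, and we measure the distance to them by
$$
\|z\|\triangleq\min_{p\in\partial D}\max\big(|x-p|^{1/3},|v|\big).
$$
The solution of (\ref{eq:impact}) is built flight after flight, and it is unique until it reaches a corner or its impacts accumulate. We denote it by $\Phi(w)$. After that time it may be continued by any measurable rule, and our results do not depend on the rule.

Let $W$ be a Brownian motion and let $\eta^\eps$ be the stationary solution of
$$
\dd\eta^\eps=-\eps^{-2}\eta^\eps\dd t+\eps^{-1}\dd W ,
$$
with $\eta^\eps_0$ independent of $W$. Other values of the two coefficients are reduced to these by scaling. The colored forcing is
\begin{equation}
\label{eq:Weps}
W^\eps_t\triangleq\frac1\eps\int_0^t\eta^\eps_s\,\dd s=W_t+\eps(\eta_0^\eps-\eta^\eps_t),
\end{equation}
and the two systems are $Z^\eps=(X^\eps,V^\eps)\triangleq\Phi(W^\eps)$ and $Z^0=(X^0,V^0)\triangleq\Phi(W)$.

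The aim is to estimate $I^\eps=\EE[f(Z^\eps_T)]$ when $I^0=\EE[f(Z^0_T)]$ is known. Unless otherwise stated, \emph{$f$ is a nonconstant function of class ${\cal C}^1$ on $D\times\RR$, bounded and with bounded derivatives}. The control variate estimator $\hat J^\eps_N$ of \cite{GM} adds to $I^0$ the empirical mean of $N$ copies of $f(Z_T^\eps)-f(Z_T^0)$. Its variant $\hat K_N^\eps$ optimizes the coefficient of the control. Their asymptotic variances are
$$
\sigma^2_{J^\eps}={\rm Var}\big(f(Z^\eps_T)-f(Z^0_T)\big),\qquad
\sigma^2_{K^\eps}=\min_{r\in\RR}{\rm Var}\big(f(Z^\eps_T)-rf(Z^0_T)\big).
$$

Both exponents of this paper come from the log-convex function
\begin{equation}
\label{eq:Lambda}
\Lambda(s)\triangleq\frac{\ee^{-s}}{2\cos\big(\pi(1-s)/3\big)},\qquad -\frac12<s<\frac52 .
\end{equation}
We have $\Lambda(0)=1$ and $\Lambda(2)\geq1$, and the condition $\ee>\ee_c$ means that $\Lambda'(0)<0$. Hence $\Lambda$ has a minimum $\rho<1$, attained at some $s_*\in(0,1]$, and the equation $\Lambda(\kappa)=1$ has a unique solution $\kappa\in(0,2]$. We set
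$$
\gamma\triangleq\log_2\frac1\rho=\frac{\log(2\cos\vartheta)-(\pi/3-\vartheta)\tan\vartheta}{\log 2}\in(0,1],
\qquad \vartheta=\arctan\Big(\frac3\pi\log\frac1\ee\Big).
$$
For $\ee=1$ we get $(\gamma,\kappa)=(1,2)$. For $\ee=0.8$ we get $(\gamma,\kappa)\simeq(0.71,1.71)$, and for $\ee=1/2$ we get $\gamma\simeq0.30$ and $\kappa=1$.

\begin{thm}
\label{thm:1}
As $\eps\to0$, $\sup_{t\leq T}|X^\eps_t-X^0_t|$ and $V_T^\eps-V_T^0$ converge to zero in probability. Each of the three quantities
$$
\EE\big[(f(Z^\eps_T)-f(Z^0_T))^2\big],\qquad\sigma^2_{J^\eps},\qquad\sigma^2_{K^\eps}
$$
is equal to $|\log\eps|^{-\gamma+o(1)}$. The lower bounds hold for every nonconstant $f$ of class ${\cal C}^1$ with polynomial growth.
\end{thm}

The last statement covers the function $f(x,v)=v^2$ used in \cite{GM}. The order $\eps$ observed there cannot persist as $\eps\to0$.

An \emph{$n$-point method} is a random variable $\psi(W_{t_1},\ldots,W_{t_n})$, where $\psi$ is measurable and each $t_i\in[0,T]$ is a measurable function of $W_{t_1},\ldots,W_{t_{i-1}}$.

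\begin{thm}
\label{thm:2}
As $n\to\infty$,
$$
\inf\Big\{\EE\big[(Y-f(Z^0_T))^2\big]:\ Y\mbox{ is an $n$-point method}\Big\}=(\log n)^{-\gamma+o(1)} .
$$
This order is attained by solving (\ref{eq:impact}) with the linear interpolation of $W$ on a uniform grid.
\end{thm}

In Section \ref{sec:weight} we define an explicit adapted process $\varphi$, which is computed along with $Z^\eps$. We set
\begin{equation}
\label{eq:weight}
\tilde Z\triangleq\Phi\Big(W+\int_0^\cdot\varphi_s\dd s\Big),\qquad
\cE_t\triangleq\exp\Big(-\int_0^t\varphi_s\dd W_s-\frac12\int_0^t\varphi_s^2\dd s\Big),
\end{equation}
and, given $N$ independent copies,
$$
\hat G^\eps_N\triangleq I^0+\frac1N\sum_{k=1}^N\Big(f(Z^{\eps,k}_T)-\cE^k_Tf(\tilde Z^k_T)\Big).
$$

\begin{thm}
\label{thm:3}
The estimator $\hat G_N^\eps$ of $I^\eps$ is unbiased. For every $\delta>0$ there is $C$ such that, for small $\eps$,
$$
N\,{\rm Var}(\hat G^\eps_N)\leq C\eps^{\kappa-\delta},\qquad |I^\eps-I^0|\leq C\eps^{\min(1,\kappa)-\delta}.
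$$
\end{thm}

Up to an arbitrarily small loss in the exponent, the variance is thus at most of order $\eps$ when $\ee\geq1/2$. For elastic impacts it is at most of order $\eps^2$, as for smooth systems.

Throughout the paper $\ell=|\log\eps|$. The positive constants $c$ and $C$ may change from line to line and do not depend on $\eps$. We often use the following consequence of H\"older's inequality. If $\QQ$ is obtained from $\PP$ by a Girsanov transformation whose drift has a bounded $L^2$ norm in time, then for every $p>1$ and every event $A$,
\begin{equation}
\label{eq:holder}
\PP(A)\leq C_p\QQ(A)^{1/p},\qquad \QQ(A)\leq C_p\PP(A)^{1/p}.
\end{equation}

\section{Impacts and their effect on perturbations}
\label{sec:impacts}

We call \emph{free problem} the problem (\ref{eq:impact}) with $h=0$, $D=[0,\infty)$ and a Brownian forcing. It is invariant under the scaling $(t,x,v)\mapsto(q^2t,q^3x,qv)$. By McKean's theorem \cite{McK} (see also \cite[Section 2]{J2}), a flight that starts from $(0,u)$, $u>0$, almost surely returns to the obstacle, with a speed $u\xi$, where $\xi$ has the density $\frac{3}{2\pi}\frac{y^{3/2}}{1+y^3}$ on $(0,\infty)$. The ratios of successive outgoing speeds are therefore independent copies of $\ee\xi$, and
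\begin{equation}
\label{eq:mckean}
\EE\big[(\ee\xi)^{-s}\big]=\Lambda(s).
\end{equation}

Our first lemma, proved in Appendix \ref{app:A}, shows that $\rho$ and $\kappa$ keep their meaning for every $h$ and $D$. On the time interval $[0,T+1]$, let $\cN$ be the number of impacts of $Z^0$, and let
$$
M\triangleq\sup|Z^0_t|,\qquad m\triangleq\min\big(1,\inf\|Z^0_t\|\big).
$$

\begin{lem}
\label{lem:count}
Almost surely $\cN<\infty$ and $m>0$. For every $\delta>0$ there is $C$ such that, for all $k\geq1$ and $r\in(0,1)$,
\begin{align}
&\PP(M\geq k)\leq Ce^{-k^2/C},\qquad \PP(\cN\geq k)\leq C(\rho+\delta)^k,\qquad \PP(m\leq r)\leq Cr^{\kappa-\delta},\label{eq:count}\\
&\PP\big(Z^0\mbox{ has an impact in }[T-r^2,T+r^2]\big)\leq Cr^{\kappa-\delta}.\label{eq:window}
\end{align}
\end{lem}

The second lemma is deterministic. Let $z$ and $z'$ solve (\ref{eq:impact}) on $[0,S]$ with $h=0$, with possibly different initial states, and with the respective forcings
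\begin{equation}
\label{eq:forcings}
b\qquad\mbox{and}\qquad b+\int_0^\cdot g_s\dd s+R,\qquad\mbox{where }|g_t|\leq L|z'_t-z_t| .
\end{equation}
The pair $z=\Phi(w)$, $z'=\Phi(w+R)$ has this form, with $b=w-\int h(z)$ and $g=h(z)-h(z')$. We write $\Delta z=(\Delta x,\Delta v)=z'-z$, and $[b]_\alpha$ is the $\alpha$-H\"older seminorm of $b$.

\begin{lem}
\label{lem:one}
Fix $\alpha\in[1/3,1/2)$ and $S_0>0$. There is $c>0$ with the following property. Let $S\leq S_0$ and $H\geq2$, with $2H^{-3}<P$. Assume that $z$ has exactly one impact in $[0,S]$, at time $\tau$, and that
\begin{equation}
\label{eq:geom}
[b]_\alpha\leq H,\qquad \sup|v|\leq H,\qquad \inf\|z\|\geq H^{-1},\qquad \dist(x_0,\partial D),\ \dist(x_S,\partial D)\geq H^{-3}.
\end{equation}
If $\delta\triangleq|\Delta z_0|+\sup|R|\leq H^{-c}$, then $z'$ has exactly one impact, at a time $\tau'$. With $\tau_1=\min(\tau,\tau')$ and $\tau_2=\max(\tau,\tau')$, we have
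\begin{equation}
\label{eq:up}
\sup_{t<\tau_1}|\Delta z_t|+\sup_{t\leq\tau_2}|\Delta x_t|+(\tau_2-\tau_1)\leq H^c\delta,\qquad \sup_{t\geq\tau_2}|\Delta z_t|\leq H^c\delta^\alpha .
\end{equation}
Moreover, with $\bar s=|\Delta x_{\tau_1}|/|v_{\tau_1-}|$,
\begin{equation}
\label{eq:low}
|\tau_2-\tau_1-\bar s|\leq H^c\delta^\alpha\bar s,\qquad
\Big||\Delta v_{\tau_2}|-(1+\ee)|b_{\tau_2}-b_{\tau_1}|\Big|\leq H^c\delta .
\end{equation}
\end{lem}

Lemma \ref{lem:one} is proved in Appendix \ref{app:B}. When $b$ is Brownian, (\ref{eq:low}) is the square root law described in the introduction.

\section{Approximation with a common Brownian motion}
\label{sec:sync}

Theorems \ref{thm:1} and \ref{thm:2} follow from two propositions, which are proved in Appendices \ref{app:C} and \ref{app:D}. In both, $R$ is a continuous process that depends on $\eps$, with $R_0=0$, and $Z'=(X',V')=\Phi(W+R)$.

\begin{prop}
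\label{prop:up}
Assume that $\EE[\sup_{t\leq T}|R_t|]\leq\eps^{1/3}$. For all $A,\delta>0$ and for small $\eps$,
$$
\PP\Big(\sup_{t\leq T}|X'_t-X^0_t|+|V'_T-V^0_T|>\ell^{-A}\Big)\leq\ell^{-\gamma+\delta}.
$$
\end{prop}

For an interval $I=[t,t+\eps]$, let $\Theta_I$ be the tent function of height one supported by $I$, and let $\omega_I=W_{t+\eps/2}-(W_t+W_{t+\eps})/2$. The process $W-2\omega_I\Theta_I$ is a Brownian motion, since it is obtained by changing the sign of one independent Gaussian coefficient. It coincides with $W$ outside the interior of $I$.

\begin{prop}
\label{prop:low}
Let $f$ be any nonconstant function of class ${\cal C}^1$. Assume that either

{\rm (a)} $R=W^\eps-W$, or

{\rm (b)} $R=-2\omega_I\Theta_I$ for an interval $I\subset[0,T/4]$ of length $\eps$.

\noindent For every $\delta>0$ and for small $\eps$, uniformly in $I$,
$$
\PP\big(|f(Z'_T)-f(Z^0_T)|\geq\ell^{-\delta}\big)\geq\ell^{-\gamma-\delta}.
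$$
\end{prop}

\noindent{\it Proof of Theorem \ref{thm:1}.}
Let $F=f(Z^0_T)$ and $\Delta=f(Z_T^\eps)-F$. By (\ref{eq:Weps}), $\EE[\sup|W^\eps-W|]\leq C\eps\ell$. The two propositions give the convergence in probability and the estimates of $\EE[\Delta^2]$. Since $\sigma^2_{K^\eps}\leq\sigma^2_{J^\eps}\leq\EE[\Delta^2]$, it remains to bound $\sigma^2_{K^\eps}$ from below.

Write $\sigma^2_{K^\eps}=\EE[(\Delta+\mu F+\mu')^2]$, with real numbers $\mu,\mu'$ that depend on $\eps$. The event $A_\eps=\{|\Delta|\leq\ell^{-2}\}$ has a probability that tends to one, by Proposition \ref{prop:up}. The variable $F$ is square integrable, and it is not constant because $Z^0_T$ has full support. Hence, for small $\eps$,
$$
c(\mu^2+\mu'^2)\leq\EE[(\mu F+\mu')^2;A_\eps]\leq2\sigma^2_{K^\eps}+2\ell^{-4}.
$$
It follows that $\EE[\Delta^2]\leq C(\sigma^2_{K^\eps}+\ell^{-4})$, which suffices because $\gamma\leq1$.
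\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:2}.}
The upper bound is Proposition \ref{prop:up}, with $\eps=1/n$ and $W+R$ the linear interpolation of $W$.

For the lower bound, divide $[0,T/4]$ into $n^2$ intervals of length $\eps=T/(4n^2)$. Let $Y=Y(W)$ be an $n$-point method. At least one of the intervals, say $I$, contains one of the times $t_i$ in its interior with probability at most $1/n$. Outside this event, $Y(W)=Y(W-2\omega_I\Theta_I)$. Both arguments are Brownian motions, so that in case (b)
$$
\EE\big[(f(Z'_T)-f(Z^0_T))^2\big]\leq4\,\EE\big[(Y-f(Z^0_T))^2\big]+4\|f\|_\infty^2/n .
$$
Proposition \ref{prop:low} completes the proof.
\qed

\section{A weighted control variate}
\label{sec:weight}

\subsection{Construction}

During a flight of $Z^\eps$, the function $t\mapsto h(Z^\eps_t)$ is Lipschitz. We denote by $\dot h^\eps$ a predictable version of its derivative. Let
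$$
\hat X\triangleq X^\eps+\eps^2V^\eps,\qquad \hat V\triangleq V^\eps+\eps\eta^\eps-\eps^2h(Z^\eps).
$$
A direct computation shows that, between the impacts of $Z^\eps$,
\begin{equation}
\label{eq:hat}
\dd\hat X=\hat V\dd t,\qquad\dd\hat V=-\big(h(Z^\eps)+\eps^2\dot h^\eps\big)\dd t+\dd W .
\end{equation}
Thus $(\hat X,\hat V)$ is driven by white noise, and $\hat X$ is the position that the colored particle would have $\eps^2$ later at constant speed. This is the path that we make $\tilde Z=(\tilde X,\tilde V)$ follow. The construction alternates between two phases.

\medskip
\noindent{\it Tracking phase.} It starts at a time $t_n$, with $t_0=0$. Set
$$
s_n\triangleq\min\big(1,\|Z^\eps_{t_n}\|\big)^2\ell^{-6}.
$$
Let $y$ be the cubic polynomial on $[t_n,t_n+s_n]$ such that $(y,\dot y)$ equals $(\tilde X-\hat X,\tilde V-\hat V)$ at time $t_n$ and $(0,0)$ at time $t_n+s_n$. Let $y=0$ afterwards. We take
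$$
\varphi\triangleq h(\tilde Z)-h(Z^\eps)-\eps^2\dot h^\eps+\ddot y .
$$
By (\ref{eq:hat}), this amounts to setting
\begin{equation}
\label{eq:track}
\tilde X=\hat X+y,\qquad\tilde V=\hat V+\dot y .
\end{equation}
The phase ends when one of $\tilde Z$ and $Z^\eps$ has an impact.

\medskip
\noindent{\it Waiting phase.} We take $\varphi=0$ until the other process has an impact. This defines $t_{n+1}$.

\medskip
The control $\varphi$ is switched off for good at time $T$, or earlier if $\int_0^t\varphi^2$ reaches $1$, if $\|Z_t^\eps\|\leq\eps$, or if the flight-by-flight construction of $\tilde Z$ stops. There are finitely many phases, since $Z^\eps$ has finitely many impacts before the switch-off. By Girsanov's theorem, $W+\int\varphi$ is a Brownian motion under $\tilde\PP=\cE_T\PP$. Hence $\tilde Z$ has under $\tilde\PP$ the law of $Z^0$, and its construction almost surely never stops.

\subsection{Variance}

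Define $\tilde\cN,\tilde M,\tilde m$ from $\tilde Z$ as in Section \ref{sec:impacts}, and let $Q=\int_0^T\varphi^2$. Let $\Omega_\eps$ be the event on which, for all $s,t\leq T+1$,
$$
|W_t-W_s|\leq\ell\max(\eps,|t-s|^{1/2}),\qquad|\eta^\eps_t|\leq\ell,\qquad\tilde M\leq\ell,\qquad\tilde\cN\leq\ell^2,\qquad\tilde m\geq\eps\ell^6 .
$$
The following lemma is proved in Appendix \ref{app:E}.

\begin{lem}
\label{lem:track}
For small $\eps$, on $\Omega_\eps$, we have $Q\leq C\ell^{10}\eps^2/\tilde m^2$. If in addition $\tilde Z$ has no impact in $[T-2\eps^2,T]$, then $|\tilde Z_T-Z^\eps_T|\leq C\eps\ell$.
\end{lem}

\noindent{\it Proof of Theorem \ref{thm:3}.}
We have $\EE[\cE_Tf(\tilde Z_T)]=I^0$, so the estimator is unbiased. Below, $\delta>0$ is arbitrary.

Since $Q\leq1$, (\ref{eq:holder}) shows that the bounds of Lemma \ref{lem:count} on $\tilde\cN$, $\tilde M$, $\tilde m$ and the impacts near $T$ also hold under $\PP$, with other constants. By a union bound, the first two conditions in $\Omega_\eps$ fail with probability at most $C\eps^{-4}e^{-c\ell^2}$. Therefore $\PP(\Omega_\eps^c)\leq C\eps^{\kappa-\delta}$. For $j=1,2$, Lemma \ref{lem:track} then gives
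\begin{align*}
\EE\big[|f(Z^\eps_T)-f(\tilde Z_T)|^j\big]&\leq C(\eps\ell)^j+C\eps^{\kappa-\delta},\\
\EE[Q^{j/2}]&\leq\PP(\Omega_\eps^c)+C\ell^{10}\,\EE\big[(\eps/\tilde m)^j;\tilde m\geq\eps\big]\leq C\eps^{\min(j,\kappa)-\delta}.
\end{align*}
All the moments of $\sup_t\cE_t$ are bounded uniformly in $\eps$. By the Burkholder-Davis-Gundy and H\"older inequalities and $Q\leq1$, for every $p>1$,
$$
\EE\big[|\cE_T-1|^j\big]\leq C\,\EE\big[\sup_t\cE_t^j\,Q^{j/2}\big]\leq C_p\,\EE[Q^{j/2}]^{1/p}.
$$
We conclude that $\EE[|f(Z^\eps_T)-\cE_Tf(\tilde Z_T)|^j]\leq C\eps^{\min(j,\kappa)-\delta}$. The case $j=2$ bounds the variance and the case $j=1$ bounds $|I^\eps-I^0|$.
\qed

\section{Concluding remark}
\label{sec:conclu}

Theorem \ref{thm:2} also restricts multilevel Monte Carlo methods \cite{Gil} for the white noise system. Suppose that $Y_k$ is a $2^k$-point method, that all levels use the same Brownian path, and that $Y_k\to f(Z^0_T)$ in $L^2$. Then
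$$
\sum_{j\geq k}\|Y_{j+1}-Y_j\|_{L^2}\geq k^{-\gamma/2-o(1)} ,
$$
so the level differences cannot decay geometrically, whatever the weak order of the scheme. This applies in particular to the one-dimensional Langevin dynamics with specular reflection.

We have not treated the range $\ee\leq\ee_c$, and we do not claim that $\kappa$ is the best exponent over all control variates. The estimator $\hat G^\eps_N$ has been analyzed in continuous time only. Its discretization and its numerical performance remain to be studied.

\appendix

\section{Proof of Lemma \ref{lem:count}}
\label{app:A}

We write $Z=Z^0$. All quantities are first defined up to the minimum of $T+1$ and the time at which the flight-by-flight construction stops. If it stops before $T+1$, then $\cN=\infty$ or $m=0$. The bounds (\ref{eq:count}) will show that this has probability zero.

\medskip
{\it Step 1. The free problem.}
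Let $Y$ be the process with $h=0$ and no obstacle, started from $z\neq0$. In this step $\|\cdot\|$ refers to the corner $(0,0)$. We claim that
\begin{equation}
\label{eq:trans}
\PP\big(\inf_t\|Y_t\|\leq r\big)\leq C(r/\|z\|)^2 .
\end{equation}
By scaling, take $\|z\|=1$ and $r$ small. On $\{\|y\|\leq1/4\}$, the Gaussian density of $Y_t$ is at most $Ct^{-2}e^{-c/t}$. The expected time spent in $\{\|y\|\leq3r\}$, a set of area $Cr^4$, is thus at most $Cr^4$. After reaching $\{\|y\|\leq r\}$, the process stays in this set for a time $r^2$ with probability at least $c$. This proves (\ref{eq:trans}).

Now consider the free problem started from $z$, and let $u_n$ be the outgoing speed at its $n$-th impact. Applying (\ref{eq:trans}) to the first flight and then (\ref{eq:mckean}), we obtain
\begin{equation}
\label{eq:un}
\EE[u_n^{-s}]\leq C_s\|z\|^{-s}\Lambda(s)^n,\qquad0<s<2 .
\end{equation}
For $0<s<\kappa$ we have $\Lambda(s)<1$. We apply (\ref{eq:trans}) to each flight and sum over the flights to get
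\begin{equation}
\label{eq:inf}
\EE\big[(\inf_t\|Z_t\|)^{-s}\big]\leq C_s\|z\|^{-s}\qquad\mbox{for the free problem}.
\end{equation}

{\it Step 2. The bound on $M$.}
The process $U=(1+X^2+V^2)^{1/2}$ does not increase at impacts. By It\^o's formula, $\dd U\leq CU\dd t+(V/U)\dd W$. Gronwall's lemma gives $M\leq C(1+\sup_t|\int_0^t(V/U)\dd W|)$. Since $|V/U|\leq1$, this variable has a Gaussian tail.

\medskip
{\it Step 3. Visits and fast impacts.}
Fix $0<r_0<\min(1,\|z_0\|,(P/2)^{1/3})$. A \emph{visit} starts when $\|Z\|\leq r_0/2$ and ends when $\|Z\|\geq r_0$. At its start, $\|Z\|\geq\ee r_0/2$. An impact is \emph{fast} if its incoming speed is at least $r_0/2$. Every other impact takes place during a visit, after its start. Let $\cN_0$ be the number of visits plus the number of fast impacts. We claim that
\begin{equation}
\label{eq:N0}
\PP(\cN_0\geq k)\leq Ce^{-ck^2}.
\end{equation}

Let $c_0$ be a small constant. Cut $[0,T+1]$ into consecutive intervals, each of which ends when its length reaches $c_0/(1+M)$ or when the oscillation of $W$ on it reaches $c_0$. On each interval, $X$ moves by at most $c_0$, and $W-\int h(Z)$ has an oscillation $\omega\leq Cc_0$. After a fast impact the particle can neither turn back nor reach the other obstacle within the interval, so the interval contains at most one fast impact.

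The velocity vanishes during any flight that joins an obstacle to itself, so the speed is at most $\omega$ during such a flight. If a visit starts in the interval, the speed therefore stays below $r_0/2+2\omega<r_0$, and the distance to the obstacle stays below $r_0^3/8+c_0<r_0^3$. Hence at most one visit starts in each interval.

The number of intervals is at most $C(1+M)+O$, where $O$ is the number of successive oscillations of size $c_0$ completed by $W$ before $T+1$. Their durations are independent, with Laplace transform at most $Ce^{-c\sqrt\lambda}$. Thus $\PP(O\geq k)\leq e^{\lambda(T+1)}(Ce^{-c\sqrt\lambda})^k$. Taking $\lambda$ proportional to $k^2$ and using Step 2, we get (\ref{eq:N0}).

\medskip
{\it Step 4. The bounds on $\cN$ and $m$.}
Let $\QQ$ be the Girsanov transform that removes the bounded drift $-h(Z){\bf 1}_{\{\|Z\|\leq r_0\}}$. Under $\QQ$, during a visit, $Z$ follows the free problem, up to a symmetry at the obstacle $P$.

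Let $n_i$ be the number of impacts in the $i$-th visit after its start. If $n_i\geq n$, then $u_n\leq1$. By (\ref{eq:un}) with $s=s_*$, the conditional probability of this event given the past is at most $C\rho^n$. Hence $(\rho+\delta)^{-n_i}$ has a bounded conditional expectation, and for $\rho+\delta<1$,
$$
\QQ\Big(\sum_{i\leq k^{2/3}}n_i\geq k-k^{2/3}\Big)\leq C^{k^{2/3}}(\rho+\delta)^{k-k^{2/3}} .
$$
We have $\cN\leq\cN_0+\sum_{i\leq\cN_0}n_i$ and $\PP(\cN_0>k^{2/3})\leq Ce^{-ck^{4/3}}$. With (\ref{eq:holder}), this gives the bound on $\cN$.

By (\ref{eq:inf}), each visit reaches $\{\|z\|\leq r\}$ with conditional $\QQ$-probability at most $C_sr^s$, for any $s<\kappa$. We sum over the first $|\log r|$ visits and use (\ref{eq:N0}) and (\ref{eq:holder}) to get the bound on $m$.

\medskip
{\it Step 5. Proof of (\ref{eq:window}).}
We first note that, without obstacles, the position after a short time $t$ has a density bounded by $Ct^{-3/2}$, for any initial state. Indeed, write $W_s=\zeta s/\sqrt t+(\mbox{independent bridge})$, with $\zeta$ standard normal. By Gronwall's lemma, the final position increases with $\zeta$ with slope at least $t^{3/2}/4$.

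Let $r$ be small and $\lambda=|\log r|$. Up to a probability $Cr^{\kappa-\delta}$, we may assume that $M\leq\lambda$, that $m\geq r\lambda^6$, and that $|W_t-W_s|\leq\lambda\max(r,|t-s|^{1/2})$ for all $s,t\leq T+1$. Suppose that an impact occurs in $[T-r^2,T+r^2]$ with an incoming speed in $[u,2u)$, where $u$ is a power of two. Then $r\lambda^6/2\leq u\leq\lambda$. Set $\bar u=\min(u,1)$ and $t_u=\bar u^2\lambda^{-6}\geq r^2$.

On $[T-t_u,T+r^2]$ the oscillation of $W-\int h(Z)$ is at most $u/2$. Going backward from the impact, we see that there is no earlier impact in this interval and that $\|Z_{T-t_u}\|\leq3u$. Moreover, the solution without obstacles started from $Z_{T-t_u}$ is within $Cur^2$ of $\partial D$ at time $T$. By the Markov property, these last two facts have a joint probability at most
$$
C\bar u^{\kappa-\delta}\,ur^2t_u^{-3/2}\leq C\lambda^{10}r^2\bar u^{\kappa-2-\delta}\leq C\lambda^{10}r^{\kappa-\delta}.
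$$
There are $O(\lambda)$ values of $u$, and $\delta$ is arbitrary.
\qed

\section{Proof of Lemma \ref{lem:one}}
\label{app:B}

We may assume that the impact of $z$ is at the obstacle $0$. Let $u\in[H^{-1},H]$ be its incoming speed. Whenever $\dist(x,\partial D)<H^{-3}$ we have $|v|\geq H^{-1}$, so that $x$ is monotone between impacts. Each connected component of this set of times therefore contains an impact. There is only one such component, and
\begin{equation}
\label{eq:dist}
\dist(x_t,\partial D)\geq\min\big(H^{-3},|t-\tau|/H\big).
\end{equation}

Let $\tau'$ be the first impact time of $z'$. Before $\tau_1$, Gronwall's lemma gives $|\Delta z|\leq C\delta$. By (\ref{eq:dist}), $\tau-\tau_1\leq CH\delta$. At time $\tau_1$ both particles are within $C\delta$ of the obstacle $0$, and their incoming velocities differ by at most $C\delta$.

Let $J=[\tau-H^{-c_1},\tau+H^{-c_1}]$, with $c_1$ large and $c$ much larger than $c_1$. Then $\tau_1\in J\subset[0,S]$. As long as $|v'|\leq3H$ we have $|g|\leq CH$ on $J$, and both forcings in (\ref{eq:forcings}) oscillate by at most $\ee u/20$ on $J$. Consequently, on $J$, each particle has a velocity within $u/5$ of $-u$ before its impact and in $[\ee u/2,2u]$ after it. In particular $|v'|$ does remain below $3H$, and each particle has exactly one impact in $J$. We also get $\tau_2-\tau_1\leq CH\delta$, and $|\Delta x|\leq CH^2\delta$ up to $\tau_2$.

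On $[\tau_1,\tau_2]$ the later particle covers the distance $|\Delta x_{\tau_1}|$, with a velocity within $CH^2\delta^\alpha$ of $v_{\tau_1-}$. This is the first part of (\ref{eq:low}).

Let $v^{(1)},v^{(2)}$ be the velocities of the earlier and the later particle at time $\tau_1-$. Let $b^{(1)},b^{(2)}$ be the increments of their forcings over $[\tau_1,\tau_2]$. Both increments are within $CH^2\delta$ of $b_{\tau_2}-b_{\tau_1}$. At time $\tau_2$ the velocities are $-\ee v^{(1)}+b^{(1)}$ and $-\ee(v^{(2)}+b^{(2)})$. Their difference is
$$
b^{(1)}+\ee b^{(2)}+\ee(v^{(2)}-v^{(1)}),
$$
which gives the second part of (\ref{eq:low}).

It follows that $|\Delta z_{\tau_2}|\leq CH^2\delta^\alpha$. By Gronwall's lemma, a bound of the same form holds until the next impact of $z'$. There is no such impact in $J$, and there is none after $J$ by (\ref{eq:dist}). Since $H\geq2$, the constants can be absorbed in $H^c$.
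\qed

\section{Proof of Proposition \ref{prop:up}}
\label{app:C}

Fix $\alpha\in[1/3,1/2)$ and $\delta_1\in(0,1)$. Let $H=\ell^{A_1}$ and $k=\lfloor(1-\delta_1)\log\ell/\log(1/\alpha)\rfloor$. If $m\geq H^{-1}$ and $\dist(X^0_T,\partial D)<H^{-3}$, then an impact occurs within a time $H^{-2}$ of $T$. By Lemma \ref{lem:count}, for $A_1$ large, the following therefore holds outside an event of probability $\ell^{-2}+C(\rho+\delta_1)^k$: the path $Z^0$ satisfies (\ref{eq:geom}) on $[0,T]$, it has at most $k$ impacts, and $\sup|R|\leq\eps^{1/4}$.

If there is no impact, we conclude by Gronwall's lemma. Otherwise, between two impacts there is a time at which $\dist(X^0,\partial D)\geq H^{-3}$. Cutting at such times, we obtain at most $k$ intervals with one impact each. Let $e_j$ be $2\eps^{1/4}$ plus the value of $|Z'-Z^0|$ at the $j$-th cut. By (\ref{eq:up}), $e_{j+1}\leq2H^ce_j^\alpha$ as long as $e_j\leq H^{-c}$. By induction, for $j\leq k$,
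$$
e_j\leq(2H^c)^2(2\eps^{1/4})^{\alpha^j}\leq4H^{2c}\exp(-\ell^{\delta_1}/5).
$$
This is smaller than any power of $1/\ell$, so the induction can be continued. By (\ref{eq:up}), $|X'-X^0|$ obeys the same bound between the cuts. Finally, $(\rho+\delta_1)^k\leq\ell^{-\gamma+\delta/2}$ for small $\eps$ if $\delta_1$ is small and $\alpha$ is close to $1/2$.
\qed

\section{Proof of Proposition \ref{prop:low}}
\label{app:D}

We write $Z=Z^0$ and $\Delta Z=Z'-Z$. In case (a) we stop $R$ when $|R|$ reaches $\eps^{0.9}$. This changes $Z'$ on an event of probability $O(\eps)$. Set $(a,a')=(0.6,0.9)$ in case (a) and $(a,a')=(3,4)$ in case (b). In both cases $|R_t|\leq\eps^{a'}$ for $t\geq T/4$, and $R$ is adapted after time $T/4$.

Let $\QQ$ be the Girsanov transform under which
$$
B_t=W_t-\int_0^{\min(t,T)}h(Z_s){\bf 1}_{\{|Z_s|\leq M_0\}}\dd s
$$
is a Brownian motion. The constant $M_0\geq1$ is chosen last, so large that $|Z|\leq M_0$ on all the events used below. On these events $Z$ and $Z'$ have the forcings (\ref{eq:forcings}) with $b=B$. All probabilities refer to $\QQ$ until the end of Step 5.

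We shall use the following fact, which follows from scaling and $B_1\neq0$. For every $p>0$ there is $\iota>0$ such that, for any stopping time $\tau_1$ and any $\cF_{\tau_1}$-measurable $\bar s\geq0$,
\begin{equation}
\label{eq:incr}
\QQ\big(|B_{\tau_1+s}-B_{\tau_1}|\geq\iota\sqrt{\bar s}\ \mbox{ whenever }|s-\bar s|\leq\iota\bar s\big)\geq1-p .
\end{equation}

\medskip
{\it Step 1. Amplification during one cycle.}
Let $\sigma\geq T/2$ be a stopping time at which $Z_\sigma=(q^3,0)$. The \emph{gap} at $\sigma$ is
$$
d=|\Delta X_\sigma|/q^3+|\Delta V_\sigma|/q .
$$
The \emph{cycle} started at $\sigma$ is the free trajectory driven by $B$, up to the first zero of the velocity after the first impact. It ends at a time $\sigma'$ in a state $(q^3\chi^3,0)$. The ratios $\chi$ of successive cycles are independent, identically distributed, and independent of $\cF_\sigma$.

By scaling, $\chi$ is the product of $\ee$ and two independent factors: the impact speed from $(1,0)$, and the cube root of the height at the first zero of the velocity from $(0,1)$. The product of the same factors in the other order is McKean's variable $\xi$. Hence $\chi$ has the law of $\ee\xi$.

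\medskip
\noindent{\it Claim. For all $\beta\in(1/2,1)$ and $p>0$ there are $H\geq2$ and $\theta\in(0,1/10)$ with the following property. Assume that
\begin{equation}
\label{eq:hyp}
q\leq\theta,\qquad0<d\leq\theta,\qquad\sigma\leq T-Hq^2,\qquad2\eps^{a'}\leq\theta qd .
\end{equation}
Then, with conditional probability at least $1-p$, $Z$ follows the cycle, $\sigma'-\sigma\leq Hq^2$, $H^{-1}\leq\chi\leq H$, and the gap $d'$ at $\sigma'$ satisfies}
\begin{equation}
\label{eq:amp}
d^\beta\leq|\Delta V_{\sigma'}|/(q\chi)\leq d'\leq d^{1/4}.
\end{equation}

\noindent{\it Proof.}
Rescale so that the cycle starts from $(1,0)$ at time $0$. Then $|\Delta z_0|=d$, $|g|\leq L\theta^2|\Delta z|$, and the rescaled increments of $R$ are at most $\theta d$. Choose $H$ such that, with probability $1-p/3$, the cycle has a duration $S\leq H$, satisfies (\ref{eq:geom}) with $\alpha=1/3$, and has $\chi\in[H^{-1},H]$. For small $\theta$, in the original variables, it then stays in $\{|z|\leq1,\ x<P/2\}$, so $Z$ follows it. Below, the constants depend on $H$ and $p$ but not on $\theta$.

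Lemma \ref{lem:one} gives $d'\leq Cd^{1/3}\leq d^{1/4}$, together with
$$
|\Delta x_{\tau_1}-\Delta x_0-\tau\Delta v_0|\leq C\theta d .
$$
The impact time $\tau$ has no atom and is independent of $\Delta z_0$. Hence there is $c>0$, independent of $\Delta z_0$, such that $|\Delta x_0+\tau\Delta v_0|\geq cd$ outside a further event of probability $p/3$. Indeed, this is clear if $|\Delta v_0|\leq d/(4H)$, and otherwise the opposite inequality confines $\tau$ to an interval of length $8Hc$.

For small $\theta$ we thus have $\bar s\geq cd$, with a smaller $c$. By (\ref{eq:low}) and (\ref{eq:incr}), outside a third event of probability $p/3$,
$$
|\Delta v_{\tau_2}|\geq c\sqrt d-Cd .
$$
After $\tau_2$ there is no impact. Since $|\Delta x_{\tau_2}|\leq Cd$, Gronwall's lemma gives $|\Delta v_S-\Delta v_{\tau_2}|\leq C\theta(|\Delta v_{\tau_2}|+d)$. Therefore $|\Delta v_S|/\chi\geq c\sqrt d\geq d^\beta$ for small $\theta$.
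\qed

\medskip
{\it Step 2. Choice of the constants.}
A \emph{block} consists of $\nu$ cycles. Let $p_\nu=\QQ(\chi_1\cdots\chi_\nu\in[1/4,1/2])$. Under the law tilted by $\chi^{-s_*}/\rho$, the variable $\log\chi$ is centered, with a density and a finite variance. By the local limit theorem \cite{Sto}, a sum of $\nu$ such variables falls in a fixed interval with probability at least $c\nu^{-1/2}$ for large $\nu$. Undoing the tilt, we obtain
\begin{equation}
\label{eq:pnu}
p_\nu\geq c\,\nu^{-1/2}\rho^\nu .
\end{equation}
Fix $\beta$ and a large $\nu$. Take $H$ and $\theta$ from Step 1 with $p=p_\nu/(2\nu)$, and set $d_*=\theta^{4^\nu}$.

If $\partial_vf$ is not identically zero, choose a small ball $\cO$ in the interior of $D\times\RR$ on which $|\partial_vf|\geq c$. Otherwise $f$ depends only on $x$, and we choose $\cO$ so that $|\partial_xf|\geq c$ on it. In both cases, if $t_*>0$ is small enough, then for all $z,z+\Delta z\in\cO$ and $w\neq0$,
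\begin{equation}
\label{eq:f}
\frac{\Delta v}{w}\in\Big[\frac34,\frac54\Big]\ \mbox{ and }\ \frac{\Delta x}{w}\in\Big[\frac{t_*}4,2t_*\Big]\quad\Longrightarrow\quad|f(z+\Delta z)-f(z)|\geq c|w| .
\end{equation}
We fix such a $t_*<\min(1,T,P)/2$, with $Lt_*$ small. We then choose $q_0>0$ small with respect to all these constants.

\medskip
{\it Step 3. The initial gap.}
Let $\sigma_0$ be the first zero of $V$ after $T-t_*$. We show that, with a probability bounded below uniformly in small $\eps$ and in $I$,
\begin{equation}
\label{eq:seed}
\sigma_0\leq T-3t_*/4,\qquad Z_{\sigma_0}=(q^3,0)\mbox{ with }q\in[q_0/2,q_0],\qquad\eps^a\leq d\leq d_* .
\end{equation}
Take a piecewise smooth trajectory from $z_0$ whose velocity is negative on $[T-t_*,T-7t_*/8)$ and crosses zero transversally at time $T-7t_*/8$, at a height in $(q_0^3/8,q_0^3)$. In case (b) we choose it without impact. In case (a) we choose it with a single impact, with nonzero speed, at a time in $(t_1/2,t_1)$, where $t_1<T/4$ is small.

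With positive probability, $B$ is close in the $1/3$-H\"older norm to the forcing of this trajectory. By Lemma \ref{lem:one} or Gronwall's lemma, $Z$ then has the same impacts up to a small shift, satisfies the first two conditions in (\ref{eq:seed}), and satisfies (\ref{eq:geom}) on $[0,\sigma_0]$ for a fixed constant. We work on this event.

In case (b), $\eps\leq|\omega_I|\leq\eps^{1/3}$ with a probability that tends to one. At the right end of $I$ we have $|\Delta X|=|\omega_I|\eps(1+O(\eps))$. After that time $R=0$. Gronwall's lemma, used forward and backward, gives $c\eps^2\leq|\Delta Z_{\sigma_0}|\leq C\eps^{1/3}$. This proves (\ref{eq:seed}).

In case (a), we also require $\eta^\eps_0\in[1,2]$. This event is independent of $B$, and its probability does not depend on $\eps$. With a probability that tends to one, $R$ is not stopped, $\sup|W^\eps|\leq\ell$, and $\int_0^{t_1}|\eta^\eps|\leq t_1$. The last bound follows from the ergodic theorem, since $\EE|\eta_0^\eps|<1$.

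Before the first impact, $\Delta V_t=\eps(\eta^\eps_0-\eta^\eps_t)+\int_0^tg$. For $Lt_1$ small, Gronwall's lemma gives $|\int_0^tg|\leq C L\eps t_1$, with an absolute constant $C$. Consequently
$$
\big|\Delta X_t-\eps\eta_0^\eps t+\eps^2W^\eps_t\big|\leq CL\eps t_1^2,\qquad t\leq\tau_1 ,
$$
and $|\Delta X_{\tau_1}|\geq\eps t_1/4$ if $t_1$ is small enough. We apply (\ref{eq:low}), and (\ref{eq:incr}) with $p$ smaller than half the probability of the event under consideration. With a probability bounded below,
$$
|\Delta V_{\tau_2}|\geq c\sqrt\eps-C\eps^{0.9}.
$$
There is no impact in $(\tau_2,\sigma_0]$, so $|\Delta Z_{\tau_2}|\leq C(|\Delta Z_{\sigma_0}|+\eps^{0.9})$. With (\ref{eq:up}) we get $c\sqrt\eps\leq|\Delta Z_{\sigma_0}|\leq C\eps^{0.3}$, which proves (\ref{eq:seed}).

\medskip
{\it Step 4. Iteration.}
Starting from (\ref{eq:seed}), we run successive blocks as long as the gap is at most $d_*$ at the start of the block. A block is \emph{good} if all its cycles satisfy the conclusion of the Claim and the product of their ratios lies in $[1/4,1/2]$.

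After $j$ good blocks, the scale is in $[4^{-j}q_0/2,2^{-j}q_0]$ and the gap is at least $\eps^{a\beta^{\nu j}}$. The gap therefore exceeds $d_*$ after at most
$$
J=\frac{\log\ell}{\nu\log(1/\beta)}+C
$$
good blocks. Let us check (\ref{eq:hyp}) along the way. Within a block the gap stays below $\theta$, by (\ref{eq:amp}) and the choice of $d_*$. The scale is at most $H^\nu q_0\leq\theta$. The total time used is at most $2\nu H^{2\nu+1}q_0^2\leq t_*/4$. The last condition holds because $d\geq\eps^a$, $q\geq\ell^{-C}$ and $a<a'$.

Each block is thus good with conditional probability at least $p_\nu-\nu p=p_\nu/2$. With probability at least $c(p_\nu/2)^J$, we arrive at a stopping time $\sigma\in[T-t_*,T-t_*/2]$ with
$$
Z_\sigma=(q^3,0),\qquad4^{-J}q_0/2\leq q\leq q_0,\qquad d_*<d\leq\theta .
$$
Applied to the last cycle, (\ref{eq:amp}) gives $|\Delta V_\sigma|\geq d^{4\beta}q\geq d_*^4q$. Since $q_0$ is small, $|\Delta X_\sigma|\leq\theta q^3\leq t_*|\Delta V_\sigma|/8$.

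\medskip
{\it Step 5. The last flight.}
As long as neither particle has an impact after $\sigma$, Gronwall's lemma and $\eps^{a'}=o(q)$ give
\begin{equation}
\label{eq:last}
\Delta V_{\sigma+s}/\Delta V_\sigma\in[3/4,5/4],\qquad|\Delta X_{\sigma+s}|\leq q^3/10+qs/8 .
\end{equation}
We impose three successive conditions on $Z$.

1. During a time $q^2$, $V$ stays in $[-q/4,4q]$, and it ends in $[2q,3q]$. This has a probability at least $c$.

2. During the next $t_*/8$ units of time, $V$ stays in $[q,1]$, and it stays in $[1/2,1]$ on the second half of this period. This has a probability at least $cq$. The state then lies in the compact set $[t_*/32,t_*]\times[1/2,1]$.

3. Until time $T$, $Z$ stays in a fixed compact subset of the interior of $D\times\RR$, and $Z_T$ lies in the ball with the same center as $\cO$ and half its radius. By the support theorem and compactness this has a probability at least $c$, for a compact set that depends only on $t_*$ and $\cO$.

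During the first two periods, $X_{\sigma+s}\geq3q^3/4+q(s-q^2)_+$, which exceeds the bound on $|\Delta X|$ in (\ref{eq:last}). During the third, $|\Delta Z|\leq Cq_0$ is small. Hence neither particle has an impact, and $Z_T,Z'_T\in\cO$. By (\ref{eq:last}) and $|\Delta X_\sigma|\leq t_*|\Delta V_\sigma|/8$, we can apply (\ref{eq:f}) with $w=\Delta V_\sigma$. Altogether,
$$
\QQ\big(|f(Z'_T)-f(Z_T)|\geq c\,4^{-J}\big)\geq c\,(p_\nu/8)^J .
$$
Up to constants, $4^{-J}$ and $(p_\nu/8)^J$ are the powers of $1/\ell$ with exponents
$$
\frac{\log4}{\nu\log(1/\beta)}\qquad\mbox{and}\qquad\frac{\log(8/p_\nu)}{\nu\log(1/\beta)} .
$$
By (\ref{eq:pnu}), they are smaller than $\delta/2$ and $\gamma+\delta/2$ when $\nu$ is large and $\beta$ is close to $1/2$. We return to $\PP$ by (\ref{eq:holder}), with $p$ close to one.
\qed

\section{Proof of Lemma \ref{lem:track}}
\label{app:E}

We work on $\Omega_\eps$, where (\ref{eq:Weps}) gives $|W^\eps_t-W^\eps_s|\leq3\ell\max(\eps,|t-s|^{1/2})$. We argue up to the first time at which the control is switched off or $|Z^\eps|$ reaches $2\ell$, and we show at the end that this time is $T$. Until then,
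\begin{equation}
\label{eq:hatsmall}
|\hat V-V^\eps|\leq2\eps\ell,\qquad\eps^2|\dot h^\eps|\leq C\eps\ell .
\end{equation}

{\it Step 1. The waiting phase.}
Suppose that a tracking phase ends after the time $t_n+s_n$, so that $\tilde X=X^\eps+\eps^2V^\eps$. If $X^\eps$ reached the obstacle $0$ first, we would have $\tilde X=\eps^2V^\eps\leq0$ just at that moment. Equality would force $\|\tilde Z\|\leq2\eps\ell<\tilde m$. Hence $\tilde Z$ has its impact strictly before $Z^\eps$. The same holds at the obstacle $P$, and we treat the obstacle $0$.

Let $u\in[\tilde m,\ell]$ be the incoming speed of $\tilde Z$. At that time $V^\eps=-u+O(\eps\ell)$ and $X^\eps=\eps^2|V^\eps|$. Over a time $2\eps^2$, the forcings and the drifts change the velocities by $O(\eps\ell)$, which is negligible compared with $u\geq\eps\ell^6$. Thus $Z^\eps$ has its impact within a time $2\eps^2$, while $\tilde Z$ moves away from the obstacle. At time $t_{n+1}$ both velocities are $\ee u+O(\eps\ell)$ and $\tilde X=O(\eps^2u)$. The new polynomial $y$ therefore satisfies
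\begin{equation}
\label{eq:y0}
|y(t_{n+1})|\leq C\eps^2u,\qquad|\dot y(t_{n+1})|\leq C\eps\ell ,
\end{equation}
and $s_{n+1}$ is comparable with $\bar u^2\ell^{-6}$, where $\bar u=\min(u,1)$. The same estimates hold at time $t_0=0$, with $u=1$.

\medskip
{\it Step 2. The tracking phase.}
Write $s$ for the duration $s_n$ of the correction. We have $s\geq\eps^2$ and $\eps^2u/s\leq C\eps$. By (\ref{eq:y0}) and scaling, the cubic $y$ satisfies
$$
|\dot y|\leq C\eps\ell,\qquad|y|\leq C\eps\ell s,\qquad\int\ddot y^2\leq C\eps^2\ell^2/s\leq C\eps^2\ell^8/\tilde m^2 .
$$
By (\ref{eq:track}) and (\ref{eq:hatsmall}), $|\tilde Z-Z^\eps|\leq C\eps\ell$ during the whole tracking phase.

On $[t_n,t_n+s]$, $V^\eps$ changes by at most $3\ell\sqrt s+C\ell s\leq C\bar u\ell^{-2}$, and the particles travel at most $C\ell^{-5}$. For $n\geq1$, both keep moving away from the obstacle that they have just hit, and they do not reach the other one. For $n=0$, they remain close to $x_0$. The phase thus lasts beyond $t_n+s$, as assumed in Step 1, and the two steps can be iterated.

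\medskip
{\it Step 3. Conclusion.}
There are at most $\ell^2+1$ tracking phases. During each of them $|\varphi-\ddot y|\leq C\eps\ell$. Hence
$$
\int\varphi^2\leq C\ell^{10}\eps^2/\tilde m^2\leq C\ell^{-2}<1 .
$$
The estimates above also give $|Z^\eps|\leq\ell+1$. They give $\|Z^\eps\|>\eps$ as well. This is clear during the waiting phases and the corrections. When $y=0$, the inequality $\|Z^\eps\|\leq\eps$ would imply $\|\tilde Z\|\leq3\eps\ell<\tilde m$. The control is therefore not switched off before $T$.

Finally, if $\tilde Z$ has no impact in $[T-2\eps^2,T]$, then $T$ belongs to a tracking phase, and $|\tilde Z_T-Z^\eps_T|\leq C\eps\ell$.
\qed

\begin{thebibliography}{99}

\bibitem{Ber} J. Bertoin, A second order SDE for the Langevin process reflected at a completely inelastic boundary, J. Eur. Math. Soc. 10 (2008), 625--639.

\bibitem{BJ} M. Bossy and J.-F. Jabir, Lagrangian stochastic models with specular boundary condition, arXiv:1304.6050.

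\bibitem{CSB} S. J. Cornell, M. R. Swift, and A. J. Bray, Inelastic collapse of a randomly forced particle, Phys. Rev. Lett. 81 (1998), 1142--1145.

\bibitem{FG} W. Fang and M. B. Giles, Multilevel Monte Carlo method for ergodic SDEs without contractivity, J. Math. Anal. Appl. 476 (2019), 149--176.

\bibitem{FK} P. Friz and Yu. Kifer, Almost sure diffusion approximation in averaging via rough paths theory, arXiv:2111.05390.

\bibitem{GM} J. Garnier and L. Mertz, A control variate method driven by diffusion approximation, arXiv:1906.01225.

\bibitem{Gil} M. B. Giles, Multilevel Monte Carlo methods, Acta Numer. 24 (2015), 259--328.

\bibitem{GW} A. Guillin and F.-Y. Wang, Degenerate Fokker-Planck equations: Bismut formula, gradient estimate and Harnack inequality, J. Differential Equations 253 (2012), 20--40.

\bibitem{HHJ} M. Hairer, M. Hutzenthaler, and A. Jentzen, Loss of regularity for Kolmogorov equations, Ann. Probab. 43 (2015), 468--527.

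\bibitem{J1} E. Jacob, Langevin process reflected on a partially elastic boundary I, arXiv:1004.1953.

\bibitem{J2} E. Jacob, Langevin process reflected on a partially elastic boundary II, S\'eminaire de Probabilit\'es XLV, Lecture Notes in Math. 2078 (2013), 245--275; arXiv:1103.2845.

\bibitem{JMY} A. Jentzen, T. M\"uller-Gronbach, and L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, arXiv:1506.02828.

\bibitem{LST} B. Leimkuhler, A. Sharma, and M. V. Tretyakov, Numerical integrators for confined Langevin dynamics, arXiv:2404.16584.

\bibitem{McK} H. P. McKean, A winding problem for a resonator driven by a white noise, J. Math. Kyoto Univ. 2 (1963), 227--235.

\bibitem{MSW} L. Mertz, G. Stadler, and J. Wylie, A Feynman-Kac formula approach for computing expectations and threshold crossing probabilities of non-smooth stochastic dynamical systems, arXiv:1704.02170.

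\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva, On the complexity of strong approximation of stochastic differential equations with a non-Lipschitz drift coefficient, arXiv:2403.00637.

\bibitem{Sto} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, Ann. Math. Statist. 36 (1965), 546--551.

\bibitem{Y} L. Yaroslavtseva, On non-polynomial lower error bounds for adaptive strong approximation of SDEs, arXiv:1609.08073.

\end{thebibliography}

\end{document}
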